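\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb C}
\nc{\Z}{\mathbb Z}
\nc{\T}{\otimes}
\nc{\pa}{\partial}
\nc{\al}{\alpha}
\nc{\si}{\sigma}
\nc{\om}{\omega}
\nc{\bd}{{\bf d}}
\nc{\fa}{\mathfrak a}
\nc{\cH}{\mathcal H}
\nc{\cE}{\mathcal E}
\nc{\End}{\mathop{\rm End}\nolimits}
\nc{\fl}[1]{\left\lfloor #1\right\rfloor}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[The order of invariant operators on the line]
{The order of invariant multilinear differential operators on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an $r$-linear operator on tensor densities on the line which
commutes with vector fields has order at most $\lceil 3r^2/4\rceil$. The
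previous bound was $r^2-r+1$, and the Wronskian gives examples of order
$r(r+1)/2$. The same leading term $3r^2/4$ bounds the degrees of each
homology group of the Lie algebra $L_1$ with coefficients in a product of
$r$ modules of densities, uniformly in the weights. We apply this to the
stabilization of endomorphisms of diagonal jets. The optimal constant, which
now lies between $1/2$ and $3/4$, is not determined.
\end{abstract}
\maketitle

\section*{Introduction}
Let $W=\C[t]\pa$ be the Lie algebra of polynomial vector fields on the line,
with the basis $e_m=t^{m+1}\pa$, $m\ge -1$. Let $L_k$ be the span of the
$e_m$ with $m\ge k$. For $d\in\C$ the module $F_d$ of densities of weight
$d$ is the space $\C[x]$ with the action $(f\pa)\cdot h=fh'+df'h$. For
$\bd=(d_1,\ldots,d_r)$ we put
$$Q_\bd=F_{d_1}\T\cdots\T F_{d_r}=\C[x_1,\ldots,x_r].$$
An invariant $r$-linear operator is a homomorphism of $W$-modules
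$Q_\bd\to F_\mu$. It is automatically a differential operator with constant
coefficients, homogeneous of total order $j=\mu-d_1-\cdots-d_r$.

The description of such operators is the one-dimensional case of a classical
problem of differential geometry (see \cite{Ki}). Grozman \cite{Gr}
classified the bilinear operators and found that their order is at most
three. Ternary operators are studied in \cite{B}, and the skew-symmetric
operators were classified by Feigin and Fuchs \cite{FF2}. For general $r$
there is no classification, and even the largest possible order is unknown.
The Wronskian of the derivatives of $r$ functions has order $r(r+1)/2$.

Upper bounds come from homology, since an operator of order $j$ gives a
nonzero functional on the degree $j$ part of $H_0(L_1,Q_\bd)$. The study of
the groups $H_q(L_1,Q_\bd)$ goes back to \cite{Go, FF1}. Feigin, Kanel-Belov
and Khoroshkin \cite{FKK} proved that they are finite-dimensional. Recently
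Chen, Su, Wu and Xiao \cite{CSWX} obtained bounds independent of the weights:
\begin{equation}
\label{old}
\begin{aligned}
H_0(L_1,Q_\bd)_j&=0 &&\text{for } j>r^2-r+1,\\
H_1(L_1,Q_\bd)_j&=0 &&\text{for } j>(r+1)(r+2).
\end{aligned}
\end{equation}
They used $(\ref{old})$ to estimate the order $T_r$ from which, for all
weights, the jets of $Q_\bd$ along the small diagonal have the same
endomorphisms as $Q_\bd$. Their results place the lower and upper limits of
$T_r/r^2$ between $1/2$ and $1$, and they ask for the asymptotics of this
ratio.

We show that the leading term $r^2$ in these estimates is not optimal. Our
main result is that for all $q,r\ge 0$ and all $\bd\in\C^r$ the group
$H_q(L_1,Q_\bd)_j$ vanishes whenever
\begin{equation}
\label{new}
j>\binom{r+q}{2}+\fl{\frac{(r+q+1)^2}{4}}+2qr+q^2.
\end{equation}
For $q=0$ this says that the order of an invariant operator satisfies
\begin{equation}
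\label{order}
j\le \left\lceil \frac{3r^2}{4}\right\rceil,
\end{equation}
which improves $(\ref{old})$ for every $r\ge 4$. For $q=1$ we obtain
$$\limsup_{r\to\infty} T_r/r^2\le 3/4.$$
For $q\ge 2$ the estimate has the uniform quadratic form asked for in
\cite{CSWX}, again with the leading term $3r^2/4$. We stress that this is
only a partial answer to the question on the asymptotics. We do not know
whether the correct constant, for $T_r$ or for the maximal order, is $1/2$.

The proof is an induction on the number of variables by restriction to the
diagonals $x_i=x_k$. This method is due to \cite{FKK}. We use it in the form
developed in \cite{CSWX}, and take three further ideas from that paper: a
product $B$ of about $2r$ linear forms whose multiples vanish in homology,
the shorter product available when some weights equal one, and the
description of one-chains as polynomials in $r+1$ variables. With $B$ alone,
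removing one variable costs about $2r$ degrees. There is a second relation
$B'$, which is used in \cite{CSWX} to save one degree at each step. We work
with the whole ideal $(B,B')$ instead. Its quotient is filtered by modules of
the original kind, and generically one now removes two variables for about
$3r$ degrees. The resonant weights, for which this fails, are handled by a
counting argument.

The plan is as follows. Section $1$ introduces the class of modules used in
the induction and contains the homological lemmas. In Section $2$ we
construct the ideal $(B,B')$ and find the relations between its generators.
The quotient by this ideal is analysed in Section $3$. In Section $4$ we
prove $(\ref{new})$ and derive the applications.

\section{Preliminaries}
\subsection{Homology and invariant operators}
The homology $H_*(\fa,M)$ of a Lie algebra $\fa$ is computed from the complex
$\Lambda\fa\T M$ with the differential
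\begin{multline*}
\delta(a_1\wedge\cdots\wedge a_p\T m)=
\sum_s(-1)^s a_1\wedge\cdots\widehat{a_s}\cdots\wedge a_p\T a_sm\\
+\sum_{s<s'}(-1)^{s+s'}[a_s,a_{s'}]\wedge a_1\wedge\cdots\widehat{a_s}\cdots
\widehat{a_{s'}}\cdots\wedge a_p\T m.
\end{multline*}
We grade $Q_\bd$ by the degree of polynomials and set $\deg e_m=m$. This
defines the components $H_q(L_1,Q_\bd)_j$.

Let $A:Q_\bd\to F_\mu$ be a nonzero invariant operator. The functional
$v\mapsto (Av)(0)$ determines $A$, because $A$ commutes with $e_{-1}$. It is
supported in the degree $j=\mu-\sum d_i$, because $A$ commutes with $e_0$,
and it vanishes on $L_1Q_\bd$. Hence
\begin{equation}
\label{opH0}
H_0(L_1,Q_\bd)_j\ne 0.
\end{equation}

\subsection{Configurations}
A {\it configuration} $X$ is a finite nonempty set of points together with
weights $d_k\in\C$, whose sum is an integer, and multiplicities
$b_{kl}=b_{lk}\in\Z_{\ge 0}$, $k\ne l$. We call a point {\it light} if its
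weight equals $1$ and {\it heavy} otherwise. Let $N(X)$ be the number of
points and $n(X)$ the number of heavy points. The {\it order} of $X$ is the
integer
$$j(X)=1-\sum_k d_k-\sum_{\{k,l\}} b_{kl}.$$
We denote by $M(X)$ the ring of polynomials in the variables $x_k$, $k\in X$,
with the action
\begin{equation}
\label{action}
(f\pa)\cdot h=\sum_k \bigl(f(x_k)\pa_k+d_kf'(x_k)\bigr)h+
\sum_{\{k,l\}} b_{kl}\,\frac{f(x_k)-f(x_l)}{x_k-x_l}\,h,
\end{equation}
where $\pa_k=\pa/\pa x_k$. In other words, $M(X)$ is the submodule of
$\bigotimes_k F_{d_k}$ formed by the multiples of
$\prod (x_k-x_l)^{b_{kl}}$. These are the twisted modules of
\cite[Section 3.2]{CSWX}, except that we do not single out an origin.

Formula $(\ref{action})$ shows that this class of modules is closed under two
operations.
\begin{enumerate}
\item The subspace $(x_k-x_l)M(X)$ is a submodule. It corresponds to the
configuration in which $b_{kl}$ is increased by one. The order drops by one.
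\item The quotient $M(X)/(x_k-x_l)M(X)$ corresponds to the configuration in
which $k$ and $l$ are merged into one point of weight $d_k+d_l+b_{kl}$. The
multiplicity between this point and another point $p$ is $b_{kp}+b_{lp}$. The
order does not change.
\end{enumerate}
Applying them to the chain of ideals $(\ell_1\cdots\ell_s)$, we get the
following lemma (compare \cite[Lemma 3.3]{CSWX}).

\begin{lem}
\label{layers}
Let $\ell_1,\ldots,\ell_p$ be linear forms of the type $x_k-x_l$. Then
$M(X)/\ell_1\cdots\ell_pM(X)$ has a filtration with the quotients
$M(Y_1),\ldots,M(Y_p)$, where $j(Y_s)=j(X)-(s-1)$. If $\ell_s=x_k-x_l$ and
this form occurs, up to sign, $c$ times among $\ell_1,\ldots,\ell_{s-1}$,
then in $Y_s$ the points $k,l$ are merged into a point of weight
$d_k+d_l+b_{kl}+c$, and the other weights are unchanged.
\end{lem}

\subsection{Two homological lemmas}
We put
$$\cH_q(X)=H_{q+1}(W,M(X)).$$
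The element $e_{-1}$ acts on $M(X)$ by $\sum_k\pa_k$, which is surjective.
Therefore $\cH_{-1}(X)=0$.

The first lemma is a variant of Shapiro's lemma. It allows us to treat the
output of an operator on the same footing as its inputs.

\begin{lem}
\label{shapiro}
Let $j\in\Z$ and $\bd\in\C^r$. Let $X$ consist of the points $0,1,\ldots,r$
with the weights $d_0=1-j-\sum_{k\ge 1}d_k$, $d_1,\ldots,d_r$ and with zero
multiplicities. Then $j(X)=j$ and
$$\cH_q(X)\simeq H_q(L_1,Q_\bd)_j\oplus H_{q-1}(L_1,Q_\bd)_j.$$
\end{lem}
\begin{proof}
Put $M=M(X)$. The subspace $x_0M$ is stable under $L_0$, so
$$(\Lambda L_0\T M)\oplus(e_{-1}\wedge\Lambda L_0\T x_0M)$$
is a subcomplex of $\Lambda W\T M$. The component of $\delta$ from the second
summand to the first one sends $e_{-1}\wedge\om\T m$ to $-\om\T e_{-1}m$ plus
terms $\om'\T m$ with $\deg\om'<\deg\om$. In the coordinates $x_0$,
$x_k-x_0$ the operator $e_{-1}$ is $\pa/\pa x_0$, so it maps $x_0M$
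bijectively onto $M$. Hence this component is bijective, and the subcomplex
is acyclic.

The quotient complex is $e_{-1}\wedge\Lambda L_0\T (M/x_0M)$. Up to a sign
and a shift by one, it is the complex of $L_0$ with coefficients in $Q_\bd$,
where $L_1$ acts as usual and $e_0$ acts in degree $p$ by
$$p+d_0+d_1+\cdots+d_r-1=p-j.$$
The term $-1$ comes from $[e_0,e_{-1}]=-e_{-1}$. This complex is the cone of
the action of $e_0$ on $\Lambda L_1\T Q_\bd$. That action is invertible in
all total degrees except $j$, where it is zero.
\end{proof}

For a module $M$ over a Lie algebra $\fa$ consider the map
$$\al:\fa\T M\to M,\qquad \al(a\T m)=am.$$
It is a homomorphism of modules if $\fa$ carries the adjoint action.

\begin{lem}
\label{homotopy}
Let $C\subset\fa\T M$ be a submodule, $J=\al(C)$ and $K=C\cap\ker\al$. If
$H_p(\fa,M)\ne 0$, then $H_p(\fa,M/J)\ne 0$ or $H_{p-1}(\fa,K)\ne 0$.
\end{lem}
\begin{proof}
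Define $\eta:\Lambda^p\fa\T(\fa\T M)\to\Lambda^{p+1}\fa\T M$ by
$\eta(\om\T a\T m)=a\wedge\om\T m$. The formula for $\delta$ gives Cartan's
identity
$$(\delta\eta+\eta\delta)(\om\T a\T m)=-\om\T am.$$
Thus $\al$ induces zero in homology. In particular the composition
$$H_p(\fa,C)\to H_p(\fa,J)\to H_p(\fa,M)$$
is zero. If $H_{p-1}(\fa,K)=0$, the first arrow is surjective, so the second
one vanishes. Then $H_p(\fa,M)$ embeds into $H_p(\fa,M/J)$.
\end{proof}

\section{The ideal of relations}
Fix a configuration $X$ with a heavy point $i$. We write $M=M(X)$, $N=N(X)$,
$n=n(X)$ and $j=j(X)$, and denote by $R$ the underlying polynomial ring of
$M$.

The adjoint representation of $W$ is $F_{-1}$. So $W\T M=R[t]$ is the module
of the configuration obtained from $X$ by adding a point $t$ of weight $-1$
with zero multiplicities. Its order is $j+1$. For $F(t,x)\in R[t]$ put
$F_k=F(x_k,x)\in R$. By $(\ref{action})$ and the chain rule,
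\begin{equation}
\label{alpha}
\al(F)=\sum_k\Bigl(\pa_kF_k+(d_k-1)\frac{\pa F}{\pa t}(x_k,x)\Bigr)+
\sum_{\{k,l\}}b_{kl}\,\frac{F_k-F_l}{x_k-x_l}.
\end{equation}

For $k\ne i$ let $m_k=1$ if $k$ is light and $m_k=2$ if $k$ is heavy. Put
$$\Pi(t)=\prod_{k\ne i}(t-x_k)^{m_k},\qquad B=\Pi(x_i),\qquad
w_k=m_kd_i+b_{ik}.$$
Note that $\deg B=N+n-2$. Let $E$ be the set of points $k\ne i$ with
$w_k\ne 0$, and define
$$P=\prod_{k\in E}(x_i-x_k),\qquad
U=\sum_{k\in E}w_k\prod_{l\in E\setminus\{k\}}(x_i-x_l),\qquad D=B/P.$$
For $k\in E$ we have
\begin{equation}
\label{restr}
U|_{x_i=x_k}=w_k\prod_{l\in E\setminus\{k\}}(x_k-x_l)\ne 0.
\end{equation}
Hence $P$ and $U$ are coprime. If $E$ is empty, then $P=1$ and $U=0$. Finally
let
$$B'=B\sum_{k\ne i}\frac{w_k}{x_i-x_k}=DU.$$
We shall apply Lemma $\ref{homotopy}$ to the submodule
$C=\Pi(t)R[t]\subset W\T M$.

\begin{prop}
\label{rel}
Let $J=\al(C)$ and $K=C\cap\ker\al$.\\
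$a)$. $J$ is the ideal $(B,B')=D\cdot(P,U)$.\\
$b)$. There is an exact sequence of $W$-modules
$$0\to M(X')\to K\to M(X'')\to 0,$$
where
\begin{align*}
N(X')&=N+1, & n(X')&=n+1, & j(X')&=j-(N+n-1),\\
N(X'')&=N, & n(X'')&\le n, & j(X'')&\ge j-(2N+n-4).
\end{align*}
\end{prop}
\begin{proof}
An element of $C$ can be written uniquely as
$$F=\Pi(t)\bigl(h+(t-x_i)h_1+(t-x_i)^2G\bigr),\qquad h,h_1\in R,\ G\in R[t].$$
For $k\ne i$ we have $F_k=0$, and either $d_k=1$ or $F$ has a double zero at
$t=x_k$. Also $F_i=Bh$ and $\frac{\pa F}{\pa t}(x_i,x)=(\pa_iB)h+Bh_1$. So
$(\ref{alpha})$ becomes
\begin{equation}
\label{image}
\al(F)=B\bigl(\pa_ih+(d_i-1)h_1\bigr)+B'h.
\end{equation}
Since $d_i\ne 1$, this proves $a)$.

By $(\ref{image})$, an element of $K$ with a given $h$ exists if and only if
$B$ divides $B'h$. This means that $P$ divides $Uh$, that is, $P$ divides
$h$. In that case $h_1$ is determined by $h$, and $G$ is arbitrary. Thus the
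restriction $F\mapsto F_i$ maps $K$ onto $BP\cdot R$, with the kernel
$(t-x_i)^2\Pi(t)R[t]$.

The kernel is a module $M(X')$ with one additional heavy point $t$. Its order
is
$$j+1-(\deg B+2)=j-(N+n-1).$$
The restriction merges $t$ with $i$, so its target is the module of the
configuration $X$ with $d_i$ replaced by $d_i-1$. The image is a submodule
$M(X'')$ of the target, and
$$j(X'')=j+1-\deg B-|E|\ge j+1-(N+n-2)-(N-1).$$
This gives $b)$.
\end{proof}

\section{The quotient by the ideal}
We keep the notation of Section $2$ and introduce the function
$$\Phi(N,n)=\binom{N-1}{2}+\fl{\frac{n^2}{4}},\qquad N\ge 1,\ n\ge 0.$$
It is nondecreasing in $n$. Put $S=N-1$. Whenever the arguments are in the
domain of $\Phi$, one has
\begin{align}
\Phi(N,n)-\Phi(N-1,n-1)&=S-1+\fl{n/2}, \label{d1}\\
\Phi(N,n)-\Phi(N-1,n-2)&=S+n-2, \label{d2}\\
\Phi(N,n)-\Phi(N-2,n-\nu)&=
\begin{cases}
2S-3, & \nu=0,\\
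2S-3+\fl{n/2}, & \nu=1,\\
2S+n-4, & \nu=2.
\end{cases} \label{d3}
\end{align}

So far the heavy point $i$ was arbitrary, and we now choose it. Call an
ordered pair $(i,k)$ of distinct heavy points {\it bad} if
$$2d_i+b_{ik}=0\quad\text{and}\quad d_k\ne d_i.$$

\begin{lem}
\label{choice}
If $n\ge 1$, then some heavy point $i$ is the first member of at most
$(n-1)/2$ bad pairs.
\end{lem}
\begin{proof}
The pairs $(i,k)$ and $(k,i)$ cannot both be bad, since then
$2d_i=-b_{ik}=2d_k$. So there are at most $n(n-1)/2$ bad pairs.
\end{proof}

\begin{prop}
\label{quot}
Let $i$ be as in Lemma $\ref{choice}$. Then $M/J$ has a finite filtration
whose quotients are modules $M(Y)$ with $N(Y)<N$, $n(Y)\le n$ and
\begin{equation}
\label{shift}
j-j(Y)\le\Phi(N,n)-\Phi(N(Y),n(Y)).
\end{equation}
\end{prop}
\begin{proof}
We write $\si=j-j(Y)$. Let $u_1$ and $n_1$ be the numbers of light and heavy
points in $E$, and let $u_0$ be the number of light points outside $E$. Then
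$S=u_0+u_1+n-1$. The form $x_i-x_k$ occurs in $D$ twice if $k$ is heavy and
outside $E$, and not at all if $k$ is light and in $E$. In the two remaining
cases it occurs once. Therefore
\begin{equation}
\label{degD}
\deg D=u_0+2(n-1)-n_1\le S+n-1.
\end{equation}
We treat $M/DM$ and $DM/J$ separately.

\smallskip
{\it The module $M/DM$.} We apply Lemma $\ref{layers}$, arranging the factors
of $D$ in three consecutive groups. All the quotients have $N-1$ points.

The first group consists of one factor $x_i-x_k$ for each heavy $k\ne i$ and
for each light $k\notin E$. It has at most $S$ members, so $\si\le S-1$. If
$k$ is heavy, two heavy points are merged. If $k$ is light, the merged point
has the weight $d_i+1+b_{ik}=1+w_k=1$. In both cases $n(Y)\le n-1$, and
$(\ref{shift})$ follows from $(\ref{d1})$.

The second group consists of the second factors $x_i-x_k$ for the heavy
points $k\notin E$ with $d_k\ne d_i$. These are exactly the points for which
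$(i,k)$ is bad. By the choice of $i$ we get $\si\le S-1+\fl{n/2}$. Again
$n(Y)\le n-1$, and $(\ref{d1})$ applies.

The third group consists of the second factors for the heavy points
$k\notin E$ with $d_k=d_i$. Here $\si\le\deg D-1\le S+n-2$. The merged point
has the weight $2d_i+b_{ik}+1=w_k+1=1$, so it is light and $n(Y)=n-2$. Now
$(\ref{shift})$ follows from $(\ref{d2})$.

\smallskip
{\it The module $DM/J$.} We have $DM\simeq M(\widetilde X)$, where
$\widetilde X$ has the same points and weights as $X$ and the order
$j-\deg D$. Under this isomorphism the submodule $J$ becomes the ideal
$(P,U)$. If $|E|\le 1$ this is the unit ideal, so assume that $|E|\ge 2$.

Enumerate $E$ as $k_1,k_2,\ldots$ with the light points first, and put
$\ell_s=x_i-x_{k_s}$. Consider the submodules
$$V_s=\ell_1\cdots\ell_s\,M(\widetilde X)+(P,U)=(\ell_1\cdots\ell_s,\,U),
\qquad 0\le s\le |E|.$$
Since $\ell_1\cdots\ell_{s-1}$ is coprime to $U$, multiplication by this
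product identifies $R/(\ell_s,U)$ with $V_{s-1}/V_s$. Hence $V_{s-1}/V_s$ is
obtained from the $s$-th quotient of Lemma $\ref{layers}$, in which $i$ is
merged with $k=k_s$, by factoring out the multiples of the product
$(\ref{restr})$. We apply Lemma $\ref{layers}$ to that product, again with
the light points first.

In this way $DM/J$ is filtered by modules $M(Y)$ labelled by the ordered
pairs $(k,l)$ of distinct points of $E$. In $Y$ the three points $i,k,l$ are
merged, so $N(Y)=N-2$. Moreover
$$\si=\deg D+p+p',$$
where $p$ is the number of points preceding $k$ in $E$ and $p'$ is the number
of points preceding $l$ in $E\setminus\{k\}$.

Let $\nu$ be the number of heavy points among $k,l$. Then $\nu+1$ heavy
points are replaced by at most one, so $n(Y)\le n-\nu$. Because the light
points come first,
$$p+p'\le
\begin{cases}
2u_1-3, & \nu=0,\\
2u_1+n_1-2, & \nu=1,\\
2u_1+2n_1-3, & \nu=2.
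\end{cases}$$
Combining this with $(\ref{degD})$, $u_0+2u_1+2(n-1)\le 2S$ and
$n_1\le n-1$, we find
$$\si\le
\begin{cases}
2S-3, & \nu=0,\\
2S-2, & \nu=1,\\
2S+n-4, & \nu=2.
\end{cases}$$
If $\nu=1$, then $n\ge 2$ and $\fl{n/2}\ge 1$. So in each case
$(\ref{shift})$ follows from $(\ref{d3})$.
\end{proof}

\section{The degree bound and its applications}
For $q\ge 0$ define
$$\Phi_q(N,n)=\binom{N+q-1}{2}+\fl{\frac{(n+q)^2}{4}}+q(N+n+q-2).$$
Then $\Phi_0=\Phi$, and $\Phi_q(N,n)\ge 0$ for $N\ge 1$, $n\ge 0$. We need
three further properties, all immediate from the definition. First, both
$\Phi_q$ and $\Phi_q-\Phi$ are nondecreasing in $N$ and in $n$. Second, for
$q\ge 1$
\begin{equation}
\label{r1}
\Phi_q(N,n)=\Phi_{q-1}(N+1,n+1)+N+n-1.
\end{equation}
Third, $\Phi_{q-1}(N+1,n+1)\ge\Phi_{q-1}(N,n)+N-1$ for $q\ge 1$, and
therefore
\begin{equation}
\label{r2}
\Phi_q(N,n)\ge\Phi_{q-1}(N,n)+2N+n-2.
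\end{equation}

\begin{theo}
\label{main}
Let $X$ be a configuration and $q\ge 0$. If $\cH_q(X)\ne 0$, then
$$j(X)\le\Phi_q(N(X),n(X)).$$
\end{theo}
\begin{proof}
We use induction on $q$ and, for fixed $q$, on $N=N(X)$. If all points are
light, then $j=1-N-\sum b_{kl}\le 0$ and there is nothing to prove.
Otherwise choose a heavy point as in Lemma $\ref{choice}$, and let $J$ and
$K$ be as in Proposition $\ref{rel}$. By Lemma $\ref{homotopy}$,
$$H_{q+1}(W,M/J)\ne 0\quad\text{or}\quad H_q(W,K)\ne 0.$$

In the first case $\cH_q(Y)\ne 0$ for one of the configurations $Y$ of
Proposition $\ref{quot}$. (This cannot happen for $N=1$, where $J=M$.) The
induction on $N$ and $(\ref{shift})$ give
$$j\le\Phi(N,n)+(\Phi_q-\Phi)(N(Y),n(Y))\le\Phi_q(N,n).$$

In the second case Proposition $\ref{rel}$ shows that $\cH_{q-1}(X')\ne 0$ or
$\cH_{q-1}(X'')\ne 0$. Since $\cH_{-1}$ always vanishes, we have $q\ge 1$.
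The induction on $q$ gives, respectively,
$$j\le\Phi_{q-1}(N+1,n+1)+N+n-1\quad\text{or}\quad
j\le\Phi_{q-1}(N,n)+2N+n-4.$$
By $(\ref{r1})$ and $(\ref{r2})$, both right hand sides are at most
$\Phi_q(N,n)$.
\end{proof}

\begin{cor}
\label{hom}
For all $q,r\ge 0$ and $\bd\in\C^r$ the group $H_q(L_1,Q_\bd)_j$ vanishes in
the range $(\ref{new})$.
\end{cor}
\begin{proof}
Apply Theorem $\ref{main}$ to the configuration of Lemma $\ref{shapiro}$. It
has $N=r+1$ and $n\le r+1$, and $\Phi_q(r+1,r+1)$ is the right hand side of
$(\ref{new})$.
\end{proof}

\begin{cor}
\label{oper}
Let $Q_\bd\to F_\mu$ be a nonzero invariant operator of order $j$, and let
$n$ be the number of weights among $1-\mu,d_1,\ldots,d_r$ that differ from
$1$. Then
$$j\le\binom r2+\fl{\frac{n^2}{4}}\le\left\lceil\frac{3r^2}{4}\right\rceil.$$
\end{cor}
\begin{proof}
In Lemma $\ref{shapiro}$ we have $d_0=1-\mu$. So the first inequality follows
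from $(\ref{opH0})$ and Theorem $\ref{main}$. The second one follows from
$n\le r+1$ and the identity
$\binom r2+\fl{(r+1)^2/4}=\lceil 3r^2/4\rceil$.
\end{proof}

\begin{rem}
The first bound of Corollary $\ref{oper}$ is attained for $n=1,2,3$, provided
that $r\ge\max(1,n-1)$. Take the Wronskian of $r$ one-forms and let $n-1$ of
its arguments be differentials of functions. The resulting operator has order
$\binom r2+n-1$.
\end{rem}

We turn to the diagonal jets. Let $I\subset Q_\bd$ be the ideal generated by
the differences $x_k-x_l$. Following \cite{CSWX}, put
$$\cE_p=\End_W(Q_\bd/I^{p+1}),\qquad \cE_\infty=\End_W Q_\bd.$$
Let $\tau_r(\bd)$ be the least $a\ge 0$ such that the natural map
$\cE_\infty\to\cE_p$ is an isomorphism for all $p\ge a$, and let
$T_r=\max_\bd\tau_r(\bd)$.

We use the following description from \cite[Theorem 2.6 and Lemma 2.7]{CSWX}.
Write $Q_s$ for the degree $s$ component of $Q_\bd$. An element of $\cE_p$ is
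the same as a family $\phi=(\phi_0,\ldots,\phi_p)$, $\phi_s\in\End Q_s$, that
commutes with each $e_m$, $m\ge -1$, whenever the source and the target
degrees lie between $0$ and $p$. The natural maps are given by restriction of
families. The passage from homology to $\tau_r$ in the next proof is also
taken from \cite{CSWX}.

\begin{cor}
For all $r\ge 1$
$$T_r\le\binom{r+2}{2}+\fl{\frac{(r+2)^2}{4}}+r.$$
In particular $\limsup T_r/r^2\le 3/4$.
\end{cor}
\begin{proof}
The right hand side equals $\Phi_1(r+1,r+1)$. Let $p$ be at least this
number. By Corollary $\ref{hom}$ the sequence
$$(\Lambda^2L_1\T Q_\bd)_{p+1}\to(L_1\T Q_\bd)_{p+1}\to Q_{p+1}\to 0$$
is exact. Its first two terms involve only $Q_0,\ldots,Q_p$. A family
$\phi\in\cE_p$ acts on them and commutes with the first arrow. Hence there is
a unique $\phi_{p+1}$ such that $\phi_{p+1}(e_mv)=e_m\phi(v)$ for all
$m\ge 1$ and $v\in Q_{p+1-m}$. It commutes with the scalar operator $e_0$. It
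commutes with $e_{-1}$ because $Q_{p+1}$ is spanned by the vectors $e_mv$ and
$$e_{-1}e_mv=e_me_{-1}v+(m+1)e_{m-1}v.$$
Thus $\phi$ extends uniquely to $\cE_{p+1}$, and by induction to
$\cE_\infty$.
\end{proof}

\begin{rem}
For $r\ge 3$ one has $T_r\ge\binom{r+1}{2}+1$ by \cite[Theorem E]{CSWX}. The
gap between the lower and the upper bounds comes from the term
$\fl{(r+q+1)^2/4}$ in $(\ref{new})$. If it is formally replaced by $r+q$, the
right hand side becomes $r(r+1)/2$ for $q=0$ and $(3q^2+q)/2$ for $r=0$. The
first number is the order of the Wronskian of derivatives, and the second is
the top degree of $H_q(L_1,\C)$ by Goncharova's theorem \cite{Go}. We have no
proof of this stronger estimate.
\end{rem}

\end{document}
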